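\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ind}{\mathrm{index}}

\begin{document}
\title[Index of cubic ideals via two-colourings]{The Green-Lazarsfeld index of cubic square-free monomial ideals via two-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farrokhi, Sadegh and Yazdan Pour used computer searches to characterize the cubic square-free monomial ideals $I$ with $\mathrm{index}(I)>1$, and, among these, the ones with $\mathrm{index}(I^2)=1$. We treat both problems by hand, starting from the fact that minimal first syzygies are detected by two-colourings of the variables. The first characterization follows from comparing the sizes of the two colour classes. The second needs a correction, because the list of forbidden clutters is incomplete on eight vertices. We exhibit a missing clutter and determine a complete family, which is described by five small graphs.
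\end{abstract}
\maketitle

\section*{Introduction}
Let $I$ be a monomial ideal generated in one degree in a polynomial ring over a field $\KK$. Its Green-Lazarsfeld index measures for how long its minimal free resolution stays linear, and $\ind(I)>1$ says that $I$ is linearly presented. For the edge ideal of a graph $G$, this happens exactly when $\bar G$ has no induced $4$-cycle \cite[Theorem 2.1]{EGHP}. Bigdeli, Herzog and Zaare-Nahandi \cite{BHZ} showed that all powers of the ideal are then linearly presented. An example of Sturmfels \cite{St} shows that the analogous statement about powers fails in degree $3$.

Farrokhi, Sadegh and Yazdan Pour \cite{FSY} studied the edge ideal $I$ of a $3$-uniform clutter $\C$. (Statements and numbering refer to the arXiv version of their paper.) Their principal result \cite[Theorem 2.2 and Proposition 2.4]{FSY} is that the following are equivalent, where $\mathscr{C}$ is a family of four clutters recalled in Section~\ref{sec:first}:
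\begin{itemize}
\item[(i)] $\bar\C$ is $\mathscr{C}$-free;
\item[(ii)] $\ind(I)>1$;
\item[(iii)] $\beta_{1,5}(I)=\beta_{1,6}(I)=0$;
\item[(iv)] $\ind(I^k)>1$ for some $k$.
\end{itemize}
Their proof ends in a machine check of $105$ cases. The simplest earlier proof of (i)$\Leftrightarrow$(ii) that we know is due to Dao and Eisenbud \cite[Theorem 2.3]{DE}. It rests on a criterion for linear presentation by paths between generators, which they derive from the lcm-lattice formula of \cite{GPW} and a locality principle. It then examines the possible paths on five and on six variables.

In Theorem~\ref{thm:first} we obtain all four equivalences in two paragraphs. The proof uses no paths, lcm-lattices or case distinctions: one inequality produces all four forbidden clutters at once. Its only input is Lemma~\ref{lem:split}, which we prove by linear algebra.

Assuming $\ind(I)>1$, \cite[Theorem 3.3]{FSY} asserts that $\ind(I^2)>1$ is equivalent to $\beta_{1,8}(I^2)=0$, and also to $\C$ being $\mathscr{D}$-free, where $\mathscr{D}$ is a computer-generated list of sixty clutters. We know of no other proof. The first of these equivalences is correct and follows from Lemma~\ref{lem:frame}. \emph{The second is false as stated}: Remark~\ref{rem:counter} gives a $\mathscr{D}$-free clutter on eight vertices with $\ind(I)>1$ and $\ind(I^2)=1$. In Theorem~\ref{thm:square} we prove the statement, without a computer, for an explicit family $\mathscr{D}^*\supsetneq\mathscr{D}$. We do not revisit the result of \cite{FSY} on five variables, whose essential case is now covered by \cite[Theorem B]{FM}.

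Some of our ingredients are borrowed. Lemma~\ref{lem:split} is the case $i=1$ of the formula for $\beta_{i,m}$ by upper Koszul complexes \cite[Theorem 1.34]{MS}; Erey and Hibi \cite[Section 5]{EH} applied that formula to square-free powers in a similar way. The multidegree used to obtain (iv)$\Rightarrow$(i) comes from \cite[Proposition 2.4]{FSY}. The exclusion of mixed products in Lemma~\ref{lem:frame} is the idea of \cite[Corollary 3.2]{FSY}, and the configurations in that lemma were found there by computer.

\section{Preliminaries}
\subsection{Betti numbers and the index}
Let $S=\KK[x_1,\ldots,x_n]$ and $\mm=(x_1,\ldots,x_n)$. For a monomial ideal $J$ we write $\G(J)$ for its minimal monomial generating set, $\beta_{i,m}(J)$ for its Betti number in the multidegree of a monomial $m$, and $\beta_{i,j}(J)=\sum_{\deg m=j}\beta_{i,m}(J)$. If $J$ is generated in degree $d$, then $\ind(J)>1$ means that $\beta_{1,j}(J)=0$ for all $j\geq d+2$.

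\subsection{Clutters}
We identify vertices with variables, and sets of vertices with square-free monomials. A \textit{$3$-uniform clutter} $\C$ is a family of $3$-sets, called \textit{circuits}, and its \textit{edge ideal} $I(\C)$ is generated by them. The complement $\bar\C$ consists of the remaining $3$-sets of vertices. The subclutter $\C[W]$ \textit{induced} on $W$ consists of the circuits inside $W$. We call $\C$ \textit{$\mathscr{F}$-free} if no induced subclutter is isomorphic to a member of $\mathscr{F}$.

\subsection{First syzygies and colourings}
Let $J$ be a monomial ideal generated in degree $d$, and let $m$ be a monomial with $\deg m>d$. The \textit{cofactors} of $m$ with respect to $J$ are the monomials $m/u$, where $u\in\G(J)$ divides $m$. A \textit{splitting} of $m$ is a red/blue colouring of the variables dividing $m$ such that every cofactor is monochromatic and there are cofactors of both colours.

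\begin{lemma}\label{lem:split}
We have $\beta_{1,m}(J)\neq0$ if and only if $m$ has a splitting.
\end{lemma}
\begin{proof}
Let $Z$ be the kernel of $\bigoplus_{u\in\G(J)}Se_u\to J$, so that $\beta_{1,m}(J)=\dim_\KK (Z/\mm Z)_m$. The space $Z_m$ consists of the vectors indexed by the cofactors whose entries sum to zero. For a variable $x$ dividing $m$, the subspace $xZ_{m/x}$ consists of those supported on cofactors divisible by $x$. Join two cofactors when they share a variable. Then $(\mm Z)_m$ is spanned by the differences of joined basis vectors, so it is smaller than $Z_m$ exactly when the cofactors fall into two non-empty classes that involve no common variable.
\end{proof}

\section{Index of cubic square-free monomial ideals and their powers}\label{sec:first}
The family $\mathscr{C}$ of \cite{FSY} consists of the bipyramid $\B=\{123,124,134,235,245,345\}$, the clutters $\B\cup\{125\}$ and $\B\cup\{125,135\}$, and $\binom{[6]}{3}\setminus\{123,456\}$. Their complements are
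\[
\{234,125,135,145\},\quad\{234,135,145\},\quad\{234,145\},\quad\{123,456\}.
\]
Call $(A,B)$ a \textit{gap} of $\C$ if $B$ is a circuit, $A$ is a set of two or three vertices disjoint from $B$, and the circuits in $A\cup B$ other than $B$ exist and all contain $A$. The four clutters just displayed are the possible shapes of $\C[A\cup B]$. So $\bar\C$ is $\mathscr{C}$-free if and only if $\C$ has no gap.

\begin{theorem}\label{thm:first}
For the edge ideal $I$ of a $3$-uniform clutter $\C$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\bar\C$ is $\mathscr{C}$-free;
\item[\rm(b)] $\ind(I)>1$;
\item[\rm(c)] $\beta_{1,5}(I)=\beta_{1,6}(I)=0$;
\item[\rm(d)] $\ind(I^k)>1$ for some $k\geq1$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose (b) fails, so that some $m$ of degree at least $5$ has a splitting. If $x^2$ divided $m$, then $x$ would divide every cofactor. Hence $m=AB$ is square-free, where $A$ and $B$ are the colour classes and $|A|\leq|B|$; in particular $|B|\geq3$. Every cofactor has size $|A|+|B|-3\geq|A|$, and one of them lies in $A$. So this one equals $A$, and $B$ is a circuit. The other cofactors lie in $B$, so the other circuits in $A\cup B$ contain $A$. Thus $(A,B)$ is a gap. This proves (a)$\Rightarrow$(b).

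Clearly (b) implies (c) and (d). Finally, let $(A,B)$ be a gap and $k\geq1$. A product of $k$ circuits dividing $m=AB^k$ has at most one factor other than $B$, since such a factor contains $A$. So the cofactors of $m$ with respect to $I^k$ are the monomials $AB/E$ with $E\in\C[A\cup B]$. This is $A$ for $E=B$, and a divisor of $B$ otherwise. Hence $m$ has a splitting and $\beta_{1,3k+|A|}(I^k)\neq0$, so both (c) and (d) fail.
\end{proof}

\section{Index of the square of a linearly presented cubic ideal}
In this section $I=I(\C)$ satisfies $\ind(I)>1$. We use the absence of gaps in the following form.
\begin{itemize}
\item[(E)] Let $B$ be a circuit and $A$ a $2$-set disjoint from $B$. If some circuit in $A\cup B$ contains $A$, then some circuit consists of two vertices of $B$ and one of $A$.
\end{itemize}
A \textit{frame} is a set of four circuits
\[
abp,\quad cdq,\quad bcr,\quad ads,
\]
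where the eight vertices are distinct, except that $p=q$ and $r=s$ are allowed. It is a $4$-cycle $abcd$ with a triangle on each side.

For the next two lemmas, fix a monomial $m$ with $\deg m\geq8$ and a splitting of $m$ with respect to $I^2$. A \textit{pair} consists of two circuits $E,F$, possibly equal, with $EF\mid m$. It takes the colour of its cofactor $m/EF$. The cofactors of the pairs containing a given circuit $E$ are the cofactors of $m/E$ with respect to $I$. Since $\deg(m/E)\geq5$, Lemma~\ref{lem:split} shows that they all have one colour, which we call the colour of $E$. Thus two circuits forming a pair have the same colour.

\begin{lemma}\label{lem:frame}
Any red pair and any blue pair can be written as $\{abp,cdq\}$ and $\{bcr,ads\}$, forming a frame with $m=abcd\cdot pq\cdot rs$. In particular $\deg m=8$, and
\begin{itemize}
\item[$(*)$] a red circuit has exactly one vertex in common with each blue circuit and with each blue cofactor, and likewise with the colours interchanged.
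\end{itemize}
\end{lemma}
\begin{proof}
Let the pairs be $\{E_1,E_2\}$ and $\{F_1,F_2\}$, with products $u$ and $v$. Their cofactors are coprime, so $m=\lcm(u,v)$. As $E_i$ and $F_j$ differ in colour, $E_iF_j\nmid m$, so they share a vertex whose exponent in $m$ is $1$. Such a vertex lies in only one $E_i$ and only one $F_j$. The four choices of $(i,j)$ therefore give four distinct vertices $a,b,c,d$, and
\[
8\leq\deg m=12-\deg\gcd(u,v)\leq8.
\]
So $\gcd(u,v)=abcd$, and $p,q,r,s$ are the third vertices of the four circuits. The red cofactor is $rs$ and the blue one is $pq$, which gives $(*)$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Some cofactor of $m$ is coprime to all the others.
\end{lemma}
\begin{proof}
If $x^2\mid m$ with $x$ blue, say, then every blue cofactor equals $x^2$ by Lemma~\ref{lem:frame}, and we are done. So let $m$ be square-free, and suppose the lemma fails. Then there are red pairs with cofactors $r_0r_1$ and $r_0r_2$, and blue pairs with cofactors $p_0p_1$ and $p_0p_2$. Fix these four pairs, and call the remaining two vertices $y$ and $z$.

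By $(*)$, a red circuit that avoids $p_0$ contains $p_1p_2$. Let $E_i$ be the circuit avoiding $p_0$ in the red pair with cofactor $r_0r_i$. Similarly, let $F_j\supset r_1r_2$ be the circuit avoiding $r_0$ in the blue pair with cofactor $p_0p_j$.

\emph{Claim 1. The two red pairs or the two blue pairs have a circuit in common.} Suppose not. The third vertex of $E_i$ is $r_{3-i}$, $y$ or $z$, and in the first case the partner of $E_i$ is $p_0yz$. The two partners differ, so we may assume $E_1=p_1p_2y$. In the same way we may assume that $F_1$ is $r_1r_2y$ or $r_1r_2z$, and $(*)$ forces $F_1=r_1r_2y$. Since $E_2\neq E_1$ meets $F_1$, we get $E_2=p_1p_2r_1$. Likewise $F_2=r_1r_2p_1$. Now $|E_2\cap F_2|=2$, against $(*)$.

\emph{Claim 2. If the two blue pairs have a circuit in common, then $E_1=E_2$ and all vertices of $E_1$ are blue.} Write the pair with cofactor $p_0p_j$ as $\{B,B_j\}$. Then $B$ avoids $p_1$ and $p_2$, so $E_1=p_1p_2t$ with $t\in B$ by $(*)$. By (E), some circuit $K$ consists of two vertices of $B$ and one $p_j$. It is disjoint from $B_j$, hence blue, so it meets $E_1$ only in $p_j$. Thus $K=(B\setminus t)\cup p_j$, and the blue pair $\{K,B_j\}$ has cofactor $p_0t$. Therefore $t$ is blue, and $t\in E_2$ by $(*)$. This proves the claim.

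By Claim 1 and symmetry, we may assume that the blue pairs share a circuit. By Claim 2 the red pairs then share a circuit too. Applying Claim 2 in both colours, all vertices of $E_1$ are blue and all vertices of $F_1$ are red. But $E_1$ meets $F_1$, a contradiction.
\end{proof}

We now define the forbidden family. The table lists five graphs $L_i$, together with the set $\HH_i$ of all $3$-subsets of $\{a,b,c,d,r,s\}$ that meet every edge of $L_i$. Here $\T=\{abc,abd,acd,bcd\}$.
\[
\begin{array}{c|l|l}
i& L_i&\HH_i\\ \hline
1& ab,\ cd & \T\cup\{adr,\ ads,\ bcr,\ bcs,\ bdr,\ bds,\ acr,\ acs\}\\
2& ab,\ cd,\ bd & \T\cup\{adr,\ ads,\ bcr,\ bcs,\ bdr,\ bds\}\\
3& ab,\ cd,\ bd,\ ac & \T\cup\{adr,\ ads,\ bcr,\ bcs\}\\
4& ab,\ cd,\ ar,\ dr & \{abd,\ acd,\ adr,\ ads,\ bcr,\ bdr,\ acr\}\\
5& ab,\ cd,\ ar,\ bd & \{abd,\ acd,\ adr,\ ads,\ bcr,\ bdr,\ abc\}
\end{array}
\]
Put $\M_i=\HH_i\cup\{ep,\ eq\colon\ e\in L_i\}$. Let $\mathscr{D}^*$ be the family of clutters $\D$ with
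\[
\{abp,\ cdq,\ bcr,\ ads\}\subseteq\D\subseteq\M_i\quad\text{for some }i,
\]
where $p=q$ is allowed for every $i$, and $r=s$ is allowed for $i\leq3$.

\begin{theorem}\label{thm:square}
Let $I$ be the edge ideal of a $3$-uniform clutter $\C$, and assume $\ind(I)>1$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\C$ is $\mathscr{D}^*$-free;
\item[\rm(b)] $\ind(I^2)>1$;
\item[\rm(c)] $\beta_{1,8}(I^2)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
Conditions (b) and (c) are equivalent by Lemmas~\ref{lem:split} and~\ref{lem:frame}.

(c)$\Rightarrow$(a). Let $\D\in\mathscr{D}^*$ be induced in $\C$, and put $m=abcd\cdot pq\cdot rs$. Colour $p,q$ blue and the rest red. Both $pq$ and $rs$ are cofactors. A cofactor with both colours would come from a product $EF\mid m$ with $F\in\HH_i$ and $E\in\{ep,eq\}$ for some $e\in L_i$. But $F$ meets $e$, and the vertices of $e$ have exponent $1$ in $m$, so $EF\nmid m$. Thus $m$ has a splitting and $\beta_{1,8}(I^2)\neq0$.

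(a)$\Rightarrow$(b). Suppose (b) fails, and take $m$ of degree at least $8$ with a splitting. By Lemma~\ref{lem:isolated}, we may recolour so that there is only one blue cofactor and all variables outside it are red. Choose a frame as in Lemma~\ref{lem:frame}, so that this cofactor is $pq$. Let $\D$ be the subclutter induced on the vertices of the frame, and put $X=bcr$ and $Y=ads$.

Suppose $E\in\D$ meets $\{p,q\}$ and $F\in\D$ does not. If $EF$ divided $m$, its cofactor would differ from $pq$ and so be red. This would give $pq\mid E$, against $(*)$. Hence $E$ and $F$ share a vertex of exponent $1$ in $m$. Taking $F=X$ and $F=Y$, we see that $E$ is $ep$ or $eq$, where $e$ joins a vertex of $X$ to a vertex of $Y$, both of exponent $1$. Let $L$ be the graph of all these edges $e$. It contains $ab$ and $cd$, and every circuit of $\D$ avoiding $p,q$ meets every edge of $L$. To prove $\D\in\mathscr{D}^*$, it remains to show that $L$ is some $L_i$, up to the symmetries $(a\ d)(b\ c)(p\ q)$ and $(a\ b)(c\ d)(r\ s)$ of the frame.

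If $r$ and $s$ are isolated in $L$, as they are when $r=s$, then $L\subseteq\{ab,cd,ac,bd\}$, which gives $L_1$, $L_2$ or $L_3$. So assume that $r\neq s$ and that $r$ is not isolated. Then no vertex of $X$ is isolated. Let $xy\in L$ with $x\in X$ and $y\in Y$, and say $xyp\in\D$ (the argument for $q$ is the same). We show that $y$ has at least two neighbours, one of which is a leaf.
\begin{itemize}
\item Apply (E) with $B=X$ and $A=yp$. No circuit of $\D$ through $p$ has two vertices in $X$, so $(X\setminus x')\cup y$ is a circuit for some $x'\in X$. It meets every edge of $L$, so $x'$ is a leaf attached to $y$.
\item Apply (E) with $B=xyp$ and $A=X\setminus x$. For some $x'\in X\setminus x$, either $x'yp$ or $xx'y$ is a circuit. In the first case $x'y\in L$. In the second, $xx'y$ meets every edge at the third vertex of $X$, so that vertex is adjacent to $y$.
\end{itemize}
Hence two vertices of $X$ are leaves, attached to $a$ and $d$ respectively, and the third is adjacent to both $a$ and $d$. No leaf is left for $s$, so $s$ is isolated. If the third vertex is $r$, then $L=L_4$. If it is $b$, then $L=L_5$, and $c$ is symmetric to $b$.
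\end{proof}

\begin{remark}\label{rem:contain}
The family $\mathscr{D}=\{\D^n_i\}$ of \cite[Figures 1--3]{FSY} is contained in $\mathscr{D}^*$, so its members are indeed obstructions. To see this, label $(a,b,c,d,p,q,r,s)$ as follows.
\begin{itemize}
\item With $(3,1,4,6,2,2,5,5)$, we have $\M_2=\D^6_3$ and $\M_3=\D^6_6$.
\item With $(1,2,7,4,3,3,6,5)$, the clutters $\M_1,\ldots,\M_5$ are $\D^7_{33}$, $\D^7_{19}$, $\D^7_{24}$, $\D^7_{48}$, $\D^7_{45}$.
\item With $(1,4,5,2,7,8,6,3)$, we have $\M_5\supseteq\D^8_6$.
\end{itemize}
Every $\D^n_i$ contains the corresponding frame and lies in one of the clutters just named.
\end{remark}

\begin{remark}\label{rem:counter}
Theorem~\ref{thm:square} is false with $\mathscr{D}$ in place of $\mathscr{D}^*$. On eight distinct vertices, let
\[
\C=\{abc,\ abd,\ acd,\ bcd,\ abp,\ cdq,\ bcr,\ ads\}.
\]
(Setting $p=q$ and $r=s$ gives the example of Sturmfels.) Every circuit contains at least two of $a,b,c,d$. If $(A,B)$ were a gap, then $A$ would contain one of these four vertices and $B$ two of them. Together they form a circuit other than $B$ that does not contain $A$, a contradiction. So $\ind(I)>1$.

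The only disjoint circuits are $abp,cdq$ and $bcr,ads$. So the product of all eight variables has just the cofactors $rs$ and $pq$ with respect to $I^2$, and $\beta_{1,8}(I^2)\neq0$.

On the other hand, every member of $\mathscr{D}$ has at least eight circuits, and those on eight vertices have at least nine. Since $\C$ has eight vertices and exactly eight circuits, it is $\mathscr{D}$-free.
\end{remark}

The proof of Lemma~\ref{lem:frame} applies in any degree $d\geq3$. It shows that a linearly presented square-free monomial ideal generated in degree $d$ satisfies $\beta_{1,j}(I^2)=0$ for $j>4d-4$. This suggests the following.

\begin{question}
Let $I$ be a cubic square-free monomial ideal such that $I,\ldots,I^{k-1}$ are linearly presented. Can $\beta_{1,j}(I^k)$ be non-zero for some $j>3k+2$?
\end{question}

\end{document}
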